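\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\BS{\mathbb{S}}
\newcommand\cA{\mathscr{A}}
\newcommand\cB{\mathscr{B}}
\newcommand\cF{\mathscr{F}}
\newcommand\cG{\mathscr{G}}
\newcommand\frh{\mathfrak{h}}
\newcommand\bmo{\mathfrak{bmo}}
\newcommand\One{\mathbf{1}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}
\newcommand\vp{\varphi}
\newcommand\vep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\te{\theta}
\newcommand\de{\delta}
\newcommand\om{\omega}
\newcommand\Sh{\operatorname{Sh}}

\begin{document}

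\title[Interpolation of spaces of Goldberg type]
{A necessary and sufficient condition\\ for the interpolation of spaces of Goldberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the separable measured metric spaces $M$ on which $L^p(M)$, $1<p<2$, is a complex interpolation space between the Hardy--Goldberg space $\frh^1(M)$ and $L^2(M)$. The criterion involves only the densities of nested sets in balls. If it is satisfied, then $\frh^1(M)$ and $\bmo(M)$ may replace $L^1(M)$ and $L^\infty(M)$ throughout the real and the complex scales. If it is not, then they cannot do so at any exponent. This extends a theorem of Meda and Volpi on locally doubling spaces with approximate midpoints. We verify the criterion on all Cartan--Hadamard surfaces, on monotone warped products and on trees with arbitrary nonatomic measures. We also show that it fails for a complete Riemannian metric on $\BR^n$, for each $n\geq 2$.
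\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper is concerned with the interpolation properties of the local Hardy space $\frh^1(M)$ and of the space $\bmo(M)$ on a measured metric space $M$. We have two aims. The first is to decide exactly when these spaces are endpoints of the Lebesgue scale. The second is to apply the answer to manifolds and trees on which the measure is not even locally doubling.

The space $\frh^1(\BR^n)$ is due to D.~Goldberg \cite{G}. Related spaces were studied by R.S.~Strichartz \cite{Str} in a compact setting and by M.~Taylor \cite{T} on manifolds of strongly bounded geometry. A.~Carbonaro, G.~Mauceri and S.~Meda \cite{CMM} proved an interpolation theorem for a smaller Hardy space under three hypotheses: the local doubling property (LDP), the approximate midpoint property (AMP) and an isoperimetric inequality. Our starting point is the work of Meda and S.~Volpi \cite{MV}. Assuming the LDP and the AMP, they identified the dual of $\frh^1(M)$ with $\bmo(M)$ and showed \cite[Theorem~8.1]{MV} that for $\te$ in $(0,1)$
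\begin{equation}\label{f:MV}
\big(\frh^1(M),L^2(M)\big)_{[\te]}=L^{2/(2-\te)}(M),\quad
\big(L^2(M),\bmo(M)\big)_{[\te]}=L^{2/(1-\te)}(M).
\end{equation}
Their proof rests on dyadic cubes, on the boundedness of the local Hardy--Littlewood maximal operator, and on an inequality of Fefferman--Stein type for a sharp maximal function.

There are several other theories for nondoubling measures. J.~Mateu, P.~Mattila, A.~Nicolau and J.~Orobitg \cite{MMNO} interpolate operators on Hardy and $BMO$ spaces defined by cubes, for very general measures on $\BR^n$. X.~Tolsa \cite{To} treats measures of polynomial growth by modifying the definitions of the spaces. J.M.~Conde-Alonso, T.~Mei and J.~Parcet \cite{CMP} replace balls by a pair of filtrations, and M.~Levi, F.~Santagati, A.~Tabacco and M.~Vallarino \cite{LSTV} replace them by trapezoids on trees with locally doubling flow measures. All these papers provide sufficient conditions for interpolation. We are not aware of an earlier characterisation of the spaces on which \eqref{f:MV} holds.

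Our main result, Theorem~\ref{t:main}, is such a characterisation. We assume only that $M$ is separable and that balls have finite measure. We prove that \eqref{f:MV} holds \emph{if and only if} $M$ has the \emph{crossing property} (CP) of Definition~\ref{d:CP}. Roughly speaking, the CP requires that, given sufficiently many nested sets of comparable measure, some ball carries a fixed proportion of its mass on each side of one of the shells that they bound. The CP yields the whole family of real and complex interpolation identities, including
$$
\big(\frh^1(M),\bmo(M)\big)_{[\te]}=L^{1/(1-\te)}(M).
$$
Conversely, either of the identities in \eqref{f:MV}, for a single value of $\te$, implies the CP. In this generality one cannot expect $\frh^1(M)$ and $\bmo(M)$ to be independent of the integrability exponents that enter their definitions (compare \cite{MMNO,K}), and the theorem covers every choice of these exponents. Duality, by contrast, needs no geometric hypothesis (Proposition~\ref{p:duality}).

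The CP is a relative of a condition on pairs of sets that M.~Cwikel, Y.~Sagher and P.~Shvartsman \cite{CSS} used to derive the John--Nirenberg inequality. As in their work, the geometric condition leads to a rearrangement estimate, which here is of the type found by C.~Bennett, R.~DeVore and R.~Sharpley \cite{BDS}. We turn this estimate into a Calder\'on--Zygmund decomposition by means of the Hahn--Banach theorem. No maximal function is involved. Indeed, both the maximal inequality and the sharp maximal inequality used in \cite{MV} may fail on spaces with the CP (Remarks~\ref{r:maximal} and~\ref{r:sharp}).

We now come to the second aim. Every locally doubling space has the CP, so the AMP is superfluous in \eqref{f:MV}. In Section~\ref{s:appl} we establish the CP for three further classes, in which the LDP may fail:
\begin{enumerate}
\item[(a)] all Cartan--Hadamard surfaces;
\item[(b)] warped products with nondecreasing warping function and fibre of nonnegative Ricci curvature, among them all rotationally symmetric Cartan--Hadamard manifolds;
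\item[(c)] geodesically complete metric trees with an arbitrary nonatomic measure.
\end{enumerate}
One might then hope that \eqref{f:MV} holds on every complete Riemannian manifold. This is false in each dimension $n\geq2$. We construct a complete metric on $\BR^n$ and an operator which is bounded on $L^2$ and from $\frh^1$ to $L^1$, but is unbounded on $L^p$ for all $p$ in $(1,2)$. We do not decide whether all Cartan--Hadamard manifolds of dimension at least three have the CP.

The letter $C$ stands for a positive constant whose value may change from one occurrence to the next. The exponent conjugate to $p$ is written $p'$. Equalities between function spaces are understood up to equivalence of norms.

\section{Notation and the crossing property}\label{s:CP}

Throughout, $(M,d)$ is a separable metric space and $\mu$ is a nonzero Borel measure on $M$ which is finite on balls. Balls are open and come with a prescribed centre and radius. We write $B_r(x)$ for the ball with centre $x$ and radius $r$, and $r_B$ for the radius of $B$. Let $\cB_1$ be the family of balls of positive measure and radius at most $1$. Those of radius exactly $1$ are called \emph{unit balls}. Countably many unit balls cover $M$ up to a null set. For $B$ in $\cB_1$, the mean of $\vp$ on $B$ is denoted by $\vp_B$, and the \emph{density} of a measurable set $E$ in $B$ is
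$$
\de_B(E):=\frac{\mu(B\cap E)}{\mu(B)}.
$$

\begin{definition}\label{d:CP}
Suppose that $K$ is a positive integer and that $E\subset F$ are measurable sets. A ball $B$ in $\cB_1$ \emph{$K$-crosses} the pair $(E,F)$ if
$$
\de_B(E)\geq 1/K\qquad\text{and}\qquad\text{either }\ \de_B(M\setminus F)\geq 1/K\ \text{ or }\ r_B=1.
$$
A \emph{$K$-chain} is a sequence of measurable sets $E_0\subset E_1\subset\dots\subset E_K$ with
$$
0<\mu(E_K)\leq 2\mu(E_0)<\infty.
$$
The space $M$ has the \emph{crossing property} (CP) if there is a $K$ such that in each $K$-chain at least one pair $(E_{j-1},E_j)$ is $K$-crossed by some ball. We then say that $M$ has the CP \emph{with constant $K$}.
\end{definition}

The special role of unit balls reflects the presence of atoms without cancellation in $\frh^1(M)$. In most of our examples the CP will be checked through the next lemma.

\begin{lemma}\label{l:covering}
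Suppose that there is an integer $A\geq2$ with the following property. Whenever $0<\mu(E)<\infty$ and $\de_B(E)<1/2$ for all unit balls $B$, there is a finite or countable family $\{B_i\}$ in $\cB_1$ such that
$$
\frac1A\leq\de_{B_i}(E)\leq\frac12,\qquad \sum_i\One_{B_i}\leq2,\qquad \mu(E)\leq A\sum_i\mu(B_i).
$$
Then $M$ has the CP with constant $9A$.
\end{lemma}

\begin{proof}
Set $K=9A$. Every $K$-chain contains two consecutive sets $E\subset F$ with $\mu(F\setminus E)\leq\mu(E)/K$. Assume that no ball $K$-crosses $(E,F)$. Then $E$ has density less than $1/K$ in all unit balls, so the family $\{B_i\}$ is available. Since $B_i$ does not cross, $\de_{B_i}(M\setminus F)<1/4$, whence $\de_{B_i}(F\setminus E)\geq1/4$. Therefore
$$
\mu(E)\leq4A\sum_i\mu\big(B_i\cap(F\setminus E)\big)\leq 8A\,\mu(F\setminus E)\leq\tfrac89\,\mu(E),
$$
which is absurd.
\end{proof}

We shall use the basic covering lemma \cite[Section~3.3]{HKST} in the following form. Any family of balls in $M$ with bounded radii has a disjoint, at most countable, subfamily such that each ball $B$ of the family meets a selected ball of radius at least $r_B/2$.

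Recall that $M$ has the LDP if for each $b>0$ the ratio $\mu(B_{2r}(x))/\mu(B_r(x))$ is bounded for $x$ in $M$ and $r\leq b$. Such a space is automatically separable, and Lebesgue's differentiation theorem holds on it \cite[Section~3.4]{HKST}.

\begin{proposition}\label{p:LDP}
The LDP implies the CP.
\end{proposition}

\begin{proof}
Let $D$ be a doubling constant for radii at most $4$, and let $E$ be as in Lemma~\ref{l:covering}. For almost every $x$ in $E$ there is a least integer $k\geq1$ such that $E$ has density at least $1/2$ in $B_{2^{-k}}(x)$. The density of $E$ in $B_{2^{1-k}}(x)$ then lies between $1/(2D)$ and $1/2$. From the latter balls select a disjoint family $\{B_i\}$ by the basic covering lemma. Their fivefold dilates cover almost all of $E$, so that $\mu(E)\leq D^3\sum_i\mu(B_i)$. Lemma~\ref{l:covering} applies with any integer $A\geq2D^3$.
\end{proof}

\section{The spaces $\frh^{1,q}(M)$ and $\bmo^s(M)$}\label{s:spaces}

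The definitions below are those of \cite{MV} at scale $1$, except that we use an equivalent norm on $\bmo^s(M)$.

\begin{definition}
Suppose that $1<q\leq\infty$. A \emph{$q$-atom} is a function $a$ that vanishes outside a ball $B$ in $\cB_1$, satisfies $\norm{a}{q}\leq\mu(B)^{-1/q'}$, and has integral $0$ if $r_B<1$. The space $\frh^{1,q}(M)$ consists of the sums $\sum_j\la_ja_j$ in $L^1(M)$, where the $a_j$ are $q$-atoms and $\sum_j|\la_j|<\infty$. The norm is the infimum of $\sum_j|\la_j|$ over all such representations.
\end{definition}

\begin{definition}
Suppose that $1\leq s<\infty$. Let $L^s_{\mathrm{loc}}(M)$ be the space of functions that belong to $L^s(B)$ for each unit ball $B$. The space $\bmo^s(M)$ consists of those $\vp$ in $L^s_{\mathrm{loc}}(M)$ for which
$$
\norm{\vp}{\bmo^s}^s:=\max\Big\{\sup_{B\in\cB_1}\frac1{\mu(B)}\int_B|\vp-\vp_B|^s\wrt\mu,\ \sup_{B\in\cB_1,\,r_B=1}\frac1{\mu(B)}\int_B|\vp|^s\wrt\mu\Big\}
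$$
is finite.
\end{definition}

We often drop $M$ from the notation. These are Banach spaces. They embed continuously in $L^1_{\mathrm{loc}}$, which is Hausdorff for the seminorms $\norm{\cdot}{L^1(B)}$, so any two of them form a compatible couple. By H\"older's inequality there are continuous inclusions
\begin{equation}\label{f:inclusions}
\frh^{1,\infty}\subset\frh^{1,q}\subset L^1,\qquad L^\infty\subset\bmo^s\subset\bmo^1.
\end{equation}

\begin{lemma}\label{l:norming}
Suppose that $1<q\leq\infty$ and that $\vp$ is in $L^{q'}_{\mathrm{loc}}$. Then
$$
\frac12\,\norm{\vp}{\bmo^{q'}}\leq\sup\Big\{\Big|\int_Ma\,\vp\wrt\mu\Big|:\ a\text{ is a $q$-atom}\Big\}\leq\norm{\vp}{\bmo^{q'}}.
$$
\end{lemma}

\begin{proof}
The upper bound is H\"older's inequality, applied to $\vp-\vp_B$ if $r_B<1$ and to $\vp$ if $r_B=1$. For the lower bound, let $\psi$ vanish outside $B$, with $\norm{\psi}{q}\leq\mu(B)^{-1/q'}$. Then $a=(\psi-\psi_B\One_B)/2$ is a $q$-atom and $\int\psi\,(\vp-\vp_B)\wrt\mu=2\int a\,\vp\wrt\mu$. If $r_B=1$, then $\psi$ is itself a $q$-atom. Now take the supremum over $\psi$.
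\end{proof}

The truncation argument of Coifman and Weiss \cite{CW} gives duality in our setting.

\begin{proposition}\label{p:duality}
Suppose that $1<q<\infty$. Then integration against atoms identifies $\bmo^{q'}(M)$ with the dual of $\frh^{1,q}(M)$, and the two norms agree up to a factor $2$.
\end{proposition}

\begin{proof}
Given $\vp$ in $\bmo^{q'}$, let $\vp_k$ be its composition with the nearest point projection of the complex plane onto $\{|z|\leq k\}$. This projection is $1$-Lipschitz, so $\norm{\vp_k}{\bmo^{q'}}\leq2\norm{\vp}{\bmo^{q'}}$. If $f=\sum_j\la_ja_j$, then Lemma~\ref{l:norming} and dominated convergence give
$$
\lim_{k\to\infty}\int f\vp_k\wrt\mu=\lim_{k\to\infty}\sum_j\la_j\int a_j\vp_k\wrt\mu=\sum_j\la_j\int a_j\vp\wrt\mu.
$$
Thus the last sum depends only on $f$, and defines a functional of norm at most $\norm{\vp}{\bmo^{q'}}$.

Conversely, a bounded functional $\Lambda$ on $\frh^{1,q}$ restricts to a bounded functional on $L^q(B)$ for each unit ball $B$. The representing functions in $L^{q'}(B)$ agree almost everywhere on overlaps. Using a countable cover, we obtain $\vp$ in $L^{q'}_{\mathrm{loc}}$ that represents $\Lambda$ on all atoms. By Lemma~\ref{l:norming}, $\norm{\vp}{\bmo^{q'}}\leq2\Vert\Lambda\Vert$.
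\end{proof}

\section{Estimates for distribution functions}\label{s:distribution}

In this section we express the CP, and its failure, in terms of functions of bounded mean oscillation.

\begin{proposition}\label{p:dichotomy}
The following hold:
\begin{enumerate}
\item[(i)] if $M$ has the CP with constant $K$, $\norm{\vp}{\bmo^1}\leq1$ and $\la>0$, then
$$
\mu\big(\{|\vp|>\la+K^2\}\big)\leq\tfrac12\,\mu\big(\{|\vp|>\la\}\big);
$$
\item[(ii)] if $M$ does not have the CP, then for each $\vep$ in $(0,1)$ there are sets $E\subset F$ and a function $\vp$ such that
$$
0<\mu(F)\leq2\mu(E)<\infty,\qquad \One_E\leq\vp\leq\One_F,\qquad \norm{\vp}{\bmo^s}\leq\vep^{1/s}\quad\forall s\in[1,\infty).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
We start with (i). If the inequality is false, then the sets
$$
E_j=\{|\vp|>\la+(K-j)K\},\qquad j=0,\dots,K,
$$
form a $K$-chain. Let $B$ be a ball that $K$-crosses $(E_{j-1},E_j)$. Since $|\vp|>K$ on $E_{j-1}$, the mean of $|\vp|$ on $B$ exceeds $1$. Hence $r_B<1$, and both $P=B\cap E_{j-1}$ and $Q=B\setminus E_j$ have measure at least $\mu(B)/K$. These sets are disjoint, so
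\begin{align*}
\frac K{\mu(B)}\int_B|\vp-\vp_B|\wrt\mu
&\geq\frac1{\mu(P)}\int_P\big(|\vp|-|\vp_B|\big)\wrt\mu+\frac1{\mu(Q)}\int_Q\big(|\vp_B|-|\vp|\big)\wrt\mu\\
&=\frac1{\mu(P)}\int_P|\vp|\wrt\mu-\frac1{\mu(Q)}\int_Q|\vp|\wrt\mu\ >\ K.
\end{align*}
This contradicts $\norm{\vp}{\bmo^1}\leq1$.

We turn to (ii). Take an integer $K\geq3/\vep$ and a $K$-chain in which no consecutive pair is $K$-crossed. Set $E=E_0$, $F=E_K$ and
$$
\vp=\frac1{K+1}\sum_{j=0}^K\One_{E_j}.
$$
Fix $B$ in $\cB_1$ and write $\de_j=\de_B(E_j)$. This sequence is nondecreasing, and $\de_{j-1}\geq1/K$ forces $\de_j>1-1/K$. Hence $\de_j$ lies in $[1/K,1-1/K]$ for at most one index $j$. The mean oscillation of $\One_{E_j}$ on $B$ is $2\de_j(1-\de_j)$. It is always at most $1/2$, and it is at most $2/K$ for all indices but one. So the mean oscillation of $\vp$ on $B$ is at most $3/(K+1)$. If $r_B=1$, then $\de_j<1/K$ for all $j<K$, whence $\vp_B\leq2/(K+1)$. Thus $\norm{\vp}{\bmo^1}\leq\vep$. The estimate for general $s$ follows, because $|\vp|$ and $|\vp-\vp_B|$ are bounded by $1$.
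\end{proof}

Denote by $\vp^*$ the nonincreasing rearrangement of $|\vp|$. If $M$ has the CP with constant $K$ and $\norm{\vp}{\bmo^1}\leq1$, then (i), applied to any $\la>\vp^*(2t)$, shows that
\begin{equation}\label{f:BDS}
\vp^*(t)\leq\vp^*(2t)+K^2\qquad\forall t>0.
\end{equation}
Moreover, by iterating (i) we see that the distribution function of $\vp$ decays exponentially as soon as it is finite somewhere. Consequently, the CP implies that
\begin{equation}\label{f:intersection}
L^r\cap\bmo^1\subset L^p\qquad\text{whenever }1\leq r<p<\infty.
\end{equation}

\section{A Calder\'on--Zygmund decomposition}\label{s:CZ}

Throughout this section $M$ has the CP with constant $K$. Let $\cA$ be the set of all \emph{finite} sums $\sum_j\la_ja_j$, where the $a_j$ are $\infty$-atoms and $\sum_j|\la_j|\leq1$. The first lemma lowers the height of a function, at a cost in atoms proportional to its mass.

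\begin{lemma}\label{l:spread}
Suppose that $1<r<\infty$, that $\la$ and $I$ are positive, and that $\norm{v}{\infty}\leq\la$ and $\norm{v}{1}\leq I$. Then $v=g+b$, where $\norm{g}{\infty}\leq\la/4$, $\norm{g}{1}\leq I$, and $b$ is in the closure of $4K^2I\,\cA$ in $L^r$.
\end{lemma}

\begin{proof}
Let $\cG$ be the set of functions $g$ with $\norm{g}{\infty}\leq\la/4$ and $\norm{g}{1}\leq I$. It is convex, closed and bounded in $L^r$, hence weakly compact. Therefore $\cG+4K^2I\,\overline{\cA}$ is a closed convex subset of $L^r$. Both summands are balanced. By the Hahn--Banach theorem and Lemma~\ref{l:norming}, this set contains $v$ provided that
\begin{equation}\label{f:HB}
\Big|\int v\,\vp\wrt\mu\Big|\leq\sup_{g\in\cG}\Big|\int g\,\vp\wrt\mu\Big|+2K^2I\,\norm{\vp}{\bmo^1}\qquad\forall\vp\in L^{r'}.
\end{equation}
In proving \eqref{f:HB} we may assume that $\norm{\vp}{\bmo^1}=1$. For each $m>0$
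$$
\sup\Big\{\Big|\int g\,\vp\wrt\mu\Big|:\ \norm{g}{\infty}\leq1,\ \norm{g}{1}\leq m\Big\}=\int_0^m\vp^*(t)\wrt t.
$$
This standard formula holds also when $\mu$ has point masses. The supremum is attained when $g\vp\geq0$ and $|g|$ equals $1$ where $|\vp|>\vp^*(m)$, a suitable constant where $|\vp|=\vp^*(m)$, and $0$ elsewhere.

Now take $m=I/\la$. The left hand side of \eqref{f:HB} is at most $\la\int_0^m\vp^*(t)\wrt t$, whereas the supremum over $\cG$ equals
$$
\frac\la4\int_0^{4m}\vp^*(t)\wrt t=\la\int_0^m\vp^*(4t)\wrt t.
$$
By \eqref{f:BDS}, $\vp^*(t)\leq\vp^*(4t)+2K^2$, and \eqref{f:HB} follows.
\end{proof}

Next we iterate the lemma, and attach an analytic function to the resulting decomposition in the customary way.

\begin{proposition}\label{p:analytic}
Suppose that $1<p<r<\infty$ and $1/p=1-\te+\te/r$. There is a constant $C$, depending only on $p$ and $r$, with the following property. For each simple function $f$ with $\norm{f}{p}=1$ and each $\vep>0$ there is a finite sum $\Phi(z)=\sum_k\mathrm e^{c_kz}\beta_k$, with $c_k$ real and $\beta_k$ in the linear span of $\cA$, such that for all real $t$
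$$
\norm{\Phi(\te)-f}{p}<\vep,\qquad \Phi(it)\in CK^2\cA,\qquad \norm{\Phi(1+it)}{r}\leq C.
$$
\end{proposition}

\begin{proof}
For each integer $k$ set
$$
f_k=f\,\One_{\{2^{k-1}<|f|\leq2^k\}},\qquad I_k=\int_{\{|f|>2^{k-1}\}}|f|\wrt\mu.
$$
Summation of a geometric series under the integral sign gives
\begin{equation}\label{f:sumI}
\sum_k2^{k(p-1)}I_k\leq C.
\end{equation}
Let $k_1$ be the largest index with $I_k>0$, and put $g_{k_1+1}=0$. We proceed by downward induction on $k\leq k_1$. Suppose that $\norm{g_{k+1}}{\infty}\leq2^k$ and $\norm{g_{k+1}}{1}\leq I_{k+1}$. Lemma~\ref{l:spread}, with $\la=2^{k+1}$ and $I=I_k$, gives
$$
f_k+g_{k+1}=g_k+b_k,\qquad\norm{g_k}{\infty}\leq2^{k-1},\qquad\norm{g_k}{1}\leq I_k,
$$
with $b_k$ in the $L^r$ closure of $4K^2I_k\,\cA$. Note that $\norm{b_k}{\infty}\leq3\cdot2^k$ and $\norm{b_k}{1}\leq2I_k$. Since $f$ is simple, we may choose $k_0$ so negative that
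$$
f=g_{k_0}+\sum_{k=k_0}^{k_1}b_k\qquad\text{and}\qquad\norm{g_{k_0}}{p}^p\leq2^{k_0(p-1)}\norm{f}{1}<\vep^p.
$$
From now on $k$ runs from $k_0$ to $k_1$.

We claim that
\begin{equation}\label{f:Lr}
\Big\Vert\sum_k2^{k(p/r-1)}|b_k|\Big\Vert_r\leq C.
\end{equation}
Set $\rho=2^{p/r}$ and $w_k=|b_k|/(3\cdot2^k)$, so that $0\leq w_k\leq1$. The partial sums $S_k=\sum_{k_0\leq i\leq k}\rho^iw_i$ are bounded by $C\rho^k$. Hence, pointwise,
$$
S_{k_1}^r=\sum_k\big(S_k^r-S_{k-1}^r\big)\leq r\sum_kS_k^{r-1}\rho^kw_k\leq C\sum_k2^{kp}w_k.
$$
The function in \eqref{f:Lr} is $3S_{k_1}$, and $\norm{w_k}{1}\leq2^{-k}I_k$. Thus the claim follows from \eqref{f:sumI}.

Choose $b_k'$ in $4K^2I_k\,\cA$ close to $b_k$ in $L^r$. Since $\norm{b_k-b_k'}{1}\leq(2+4K^2)I_k$, H\"older's inequality shows that $b_k'$ is then close to $b_k$ in $L^p$ as well. Define
$$
\Phi(z)=\sum_k2^{k\,e(z)}\,b_k',\qquad\text{where}\quad e(z)=p\Big(1-z+\frac zr\Big)-1.
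$$
We have $e(\te)=0$, $\operatorname{Re}e(it)=p-1$ and $\operatorname{Re}e(1+it)=p/r-1$. By \eqref{f:sumI}, $\Phi(it)$ is in $CK^2\cA$. If the finitely many approximations are good enough, then $\norm{\Phi(\te)-f}{p}<\vep$, and \eqref{f:Lr} holds for the $b_k'$ with $C+1$ in place of $C$. This gives the bound for $\Phi(1+it)$.
\end{proof}

\section{Interpolation}\label{s:interpolation}

We follow \cite{BL} for the complex spaces $(X,Y)_{[\te]}$, the class $\cF(X,Y)$ of analytic functions that defines them, and the real spaces $(X,Y)_{\te,u}$. The Lorentz spaces are denoted by $L^{p,u}$. Besides the classical identities for couples of Lebesgue spaces \cite[Chapter~5]{BL}, we need three general facts.
\begin{enumerate}
\item[(A)] $X\cap Y$ is dense in $(X,Y)_{[\te]}$ \cite[Theorem~4.2.2]{BL}.
\item[(B)] If $0<\te_0<\te_1<1$, $0<\eta<1$ and $\te=(1-\eta)\te_0+\eta\te_1$, then
$\big((X,Y)_{[\te_0]},(X,Y)_{[\te_1]}\big)_{\eta,u}=(X,Y)_{\te,u}$ \cite[Theorem~4.7.2]{BL}.
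\item[(C)] (Wolff \cite[Theorem~2]{W}.) Let $A_1,\dots,A_4$ be compatible Banach spaces such that $A_1\cap A_4$ is a dense subspace of $A_2$ and of $A_3$. If $A_2=(A_1,A_3)_{[\alpha]}$ and $A_3=(A_2,A_4)_{[\beta]}$ with $\alpha,\beta$ in $(0,1)$, then $A_2=(A_1,A_4)_{[\xi]}$, where $\xi=\alpha\beta/(1-\alpha+\alpha\beta)$.
\end{enumerate}

In the statement below, $X_p$ means $L^p(M)$ when $1<p<\infty$. The symbol $X_1$ stands for $L^1(M)$ or for any of the spaces $\frh^{1,q}(M)$, $1<q\leq\infty$. Likewise, $X_\infty$ stands for $L^\infty(M)$ or for any of the spaces $\bmo^s(M)$, $1\leq s<\infty$.

\begin{theorem}\label{t:main}
Suppose that $M$ is a separable metric space with a nonzero Borel measure that is finite on balls. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ has the crossing property;
\item[(ii)] for all choices of $X_1$ and $X_\infty$, and whenever $1\leq p_0<p_1\leq\infty$, $0<\te<1$, $1/p=(1-\te)/p_0+\te/p_1$ and $1\leq u\leq\infty$,
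$$
(X_{p_0},X_{p_1})_{[\te]}=L^p(M)\qquad\text{and}\qquad(X_{p_0},X_{p_1})_{\te,u}=L^{p,u}(M);
$$
\item[(iii)] at least one of the identities in {\rm(ii)} holds, for some values of the parameters, for a couple of the form $\big(\frh^{1,q}(M),L^r(M)\big)$ with $1<r\leq\infty$, or of the form $\big(L^r(M),\bmo^s(M)\big)$ with $1\leq r<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof that (i) implies (ii) takes four steps.

\emph{Step I: the couple $(\frh^{1,\infty},L^r)$, $1<r<\infty$.} Let $1/p=1-\te+\te/r$. By \eqref{f:inclusions}, the space $Y=(\frh^{1,\infty},L^r)_{[\te]}$ embeds continuously in $L^p$. If $\Phi$ is as in Proposition~\ref{p:analytic}, then $\mathrm e^{z^2-\te^2}\Phi(z)$ belongs to $\cF(\frh^{1,\infty},L^r)$, and so $\norm{\Phi(\te)}{Y}\leq CK^2$. Simple functions are dense in $L^p$. Hence for each $f$ in $L^p$ there is $y$ in $Y$ with
$$
\norm{y}{Y}\leq CK^2\norm{f}{p}\qquad\text{and}\qquad\norm{f-y}{p}\leq\tfrac12\norm{f}{p}.
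$$
Repeating this with $f-y$ in place of $f$, and so on, we write $f$ as the sum of an absolutely convergent series in $Y$. Thus $Y=L^p$.

\emph{Step II: the couple $(L^r,\bmo^1)$, $1<r<\infty$.} Let $1/p=(1-\te)/r$ and $Z=(L^r,\bmo^1)_{[\te]}$. By \eqref{f:inclusions}, $L^p\subset Z$. Suppose that $\vp$ is in $L^r\cap\bmo^1$, so that $\vp$ is in $L^p$ by \eqref{f:intersection}. Let $G$ in $\cF(L^r,\bmo^1)$ satisfy $G(\te)=\vp$. Given a simple function $f$ with $\norm{f}{p'}=1$ and $\vep>0$, apply Proposition~\ref{p:analytic} with $p'$, $r'$ and $1-\te$ in place of $p$, $r$ and $\te$, and consider
$$
H(z)=\int_M\Phi(1-z)\,G(z)\wrt\mu.
$$
Each $\beta_k$ defines a bounded functional on $L^r+\bmo^1$. So $H$ is bounded and continuous on the strip $0\leq\operatorname{Re}z\leq1$, and analytic inside. The estimate $|H|\leq CK^2\norm{G}{\cF}$ holds on the left edge by H\"older's inequality and on the right edge by Lemma~\ref{l:norming}. By the three lines theorem it holds at $\te$. Therefore
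$$
\Big|\int_Mf\,\vp\wrt\mu\Big|\leq CK^2\norm{G}{\cF}+\vep\norm{\vp}{p}.
$$
Since $\vep$, $f$ and $G$ are arbitrary, $\norm{\vp}{p}\leq CK^2\norm{\vp}{Z}$. Both $Z$ and $L^p$ embed continuously in $L^1_{\mathrm{loc}}$, so (A) now gives $Z\subset L^p$.

\emph{Step III: the couples $(\frh^{1,\infty},L^\infty)$ and $(L^1,\bmo^1)$.} Let $(A_1,A_4)$ be either of them, and take $A_2=L^p$ and $A_3=L^r$, where $1<p<r<\infty$. By \eqref{f:intersection}, $A_1\cap A_4$ is contained in $A_2\cap A_3$. It is dense in $A_2$ and in $A_3$, for it contains all bounded functions that vanish outside finitely many unit balls. By Steps I and II and the classical identities, the remaining hypotheses of (C) hold with $\alpha=r'/p'$ and $\beta=1-p/r$. We conclude that $(A_1,A_4)_{[1/p']}=L^p$.

\emph{Step IV: the general case.} Fix $p_0$, $p_1$ and $\te$. By \eqref{f:inclusions}, the smallest couple $(X_{p_0},X_{p_1})$ corresponds to the choice $X_1=\frh^{1,\infty}$, $X_\infty=L^\infty$, and the largest to $X_1=L^1$, $X_\infty=\bmo^1$. Each of these is either a couple of Lebesgue spaces or one of those treated above. So the complex method yields $L^p$ for both, and hence for every couple in between. The real identities follow from the complex ones by (B).

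Obviously (ii) implies (iii). To prove that (iii) implies (i), assume that the CP fails, and let $\vep$, $E$, $F$ and $\vp$ be as in Proposition~\ref{p:dichotomy}~(ii).

An identity for the couple $(L^r,\bmo^s)$ would give $\norm{\vp}{p,\infty}\leq C\norm{\vp}{r}^{1-\te}\norm{\vp}{\bmo^s}^\te$, where $1/p=(1-\te)/r$ and $C$ is independent of $\vep$. Then
$$
\mu(E)^{1/p}\leq C\,\big(2\mu(E)\big)^{1/p}\,\vep^{\te/s},
$$
which is false for small $\vep$.

Finally, suppose that an identity holds for $(\frh^{1,q},L^r)$, so that $1/p'=\te/r'$. The functional $f\mapsto\int f\vp\wrt\mu$ is continuous on $L^1+L^r$. Its norm is at most $\vep^{1/q'}$ on $\frh^{1,q}$, by Lemma~\ref{l:norming}, and at most $(2\mu(E))^{1/r'}$ on $L^r$. We interpolate these bounds and evaluate at $\One_E$, to obtain
$$
\mu(E)\leq C\,\vep^{(1-\te)/q'}\big(2\mu(E)\big)^{1/p'}\mu(E)^{1/p}.
$$
This too is false for small $\vep$, and the theorem is proved.
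\end{proof}

In view of Proposition~\ref{p:LDP}, Theorem~\ref{t:main} contains \eqref{f:MV} for all locally doubling spaces, with no midpoint assumption.

\begin{remark}\label{r:sharp}
The key to \eqref{f:MV} in \cite{MV} is the inequality $\norm{f}{p}\leq C\norm{Nf}{p}$ \cite[Theorem~7.1]{MV}. Here $Nf(x)$ is the supremum of the mean oscillations of $f$ on the balls $B_r(x)$, $r\leq1$, plus the mean of $|f|$ on $B_1(x)$. The CP does not imply this inequality for any $p$ in $(1,\infty)$.

For $k\geq2$ let $M_k$ consist of two points $a$ and $b$, a set $U$ of $k$ points and a set $V$ of $k^2$ points. Set $d(a,b)=0.5$, and $d(a,x)=d(b,y)=0.6$ for $x$ in $U$ and $y$ in $V$. Let all other nonzero distances in $M_k$ be $0.9$. Let $M$ be the disjoint union of the $M_k$, with counting measure, where points of $M_k$ and $M_l$ are at distance $k+l$ if $k\neq l$.

The sets $\{x,a\}$, $\{a,b\}$ and $\{b,y\}$ are balls, and $M_k$ is a unit ball. Consider a $4$-chain, and choose $k$ such that $E_0$ meets $M_k$. If no two-point ball $4$-crosses a consecutive pair, then $M_k\subset E_3$, and so $M_k$ $4$-crosses $(E_3,E_4)$. Thus $M$ has the CP. However, if $f$ is the indicator function of $U\cup\{a\}$, then $Nf\leq3/k$ on $U\cup V$, $Nf\leq2$ at $a$ and $b$, and $Nf=0$ off $M_k$. Hence $\norm{Nf}{p}^p\leq C(1+k^{2-p})$, while $\norm{f}{p}^p=k+1$.
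\end{remark}

\section{On the interpolation of operators}\label{s:operators}

If $M$ has the CP, then a linear operator on $\frh^{1,q}+L^r$ which is bounded from $\frh^{1,q}$ to $L^1$ and from $L^r$ to $L^r$ is bounded from $L^p$ to $L^p$ for $1<p<r$. We now show that this consequence of Theorem~\ref{t:main} is also lost without the CP.

\begin{theorem}\label{t:operator}
Suppose that $M$ does not have the CP and that $1<r\leq\infty$. Let $(\Omega,\nu)$ be a nonatomic $\sigma$-finite measure space with $\nu(\Omega)=\infty$. Then there is a positive linear operator $T$ which is bounded from $L^r(M)$ to $L^r(\Omega)$ and from $\frh^{1,q}(M)$ to $L^1(\Omega)$ for every $q$ in $(1,\infty]$, but is not of restricted weak type $(p,p)$ for any $p$ in $(1,r)$.
\end{theorem}

\begin{proof}
For $k\geq1$ let $E_k$, $F_k$ and $\vp_k$ be given by Proposition~\ref{p:dichotomy}~(ii) with $\vep=2^{-k^2}$. Choose $\Omega_k\subset\Omega$ with $\nu(\Omega_k)=2^k\mu(E_k)$, and set
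$$
Tf=\sum_{k=1}^\infty\frac{2^{-k/r}}{k^2\,\mu(E_k)}\,\Big(\int_Mf\,\vp_k\wrt\mu\Big)\,\One_{\Omega_k}.
$$
The $k$th summand has norm at most $2/k^2$ from $L^r$ to $L^r$, and at most $2^{k-k^2/q'}$ from $\frh^{1,q}$ to $L^1$. Both bounds are summable. So the series converges absolutely almost everywhere for $f$ in either space, and $T$ has the stated mapping properties. On the other hand, $T\One_{E_k}\geq2^{-k/r}/k^2$ on $\Omega_k$, whence
$$
\norm{T\One_{E_k}}{p,\infty}\geq k^{-2}\,2^{k(1/p-1/r)}\,\mu(E_k)^{1/p}.
$$
For $p<r$ the coefficient of $\mu(E_k)^{1/p}$ tends to infinity with $k$.
\end{proof}

\section{Applications to manifolds and trees}\label{s:appl}

We now examine the CP on some spaces that need not be locally doubling. Manifolds are complete, connected and of dimension $n\geq2$, and carry the Riemannian distance and measure.

In the positive results we enlarge a ball until a given set has density $1/2$ in it, a device familiar from the nondoubling theory of \cite{MMNO}. Our balls, however, are not centred at the point under consideration. They have that point on their boundary, and they grow in a direction in which the space expands.

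\subsection{Manifolds with no lower curvature bound}

Call $M$ \emph{expanding} if its metric has the form
$$
\mathrm dt^2+g_t,\qquad\text{with $g_t$ nondecreasing in $t$},
$$
either on $M=\BR\times\Sigma$, or in global geodesic polar co-ordinates on $M\setminus\{o\}=(0,\infty)\times\Sigma$, where $\Sigma=\BS^{n-1}$. Write $d_t$ for the distance of $(\Sigma,g_t)$, and $E^t=\{\om:(t,\om)\in E\}$ for the slices of a set $E$. If a curve of length $\ell$ joins $(t_1,\om_1)$ to $(t_2,\om_2)$ without going below level $t$, then
\begin{equation}\label{f:curve}
(t_1-t_2)^2+d_t(\om_1,\om_2)^2\leq\ell^2.
\end{equation}
For $x=(t,\om)$ and $\rho>0$, the \emph{outward ball} $B(x;\rho)$ is the ball with centre $(t+\rho,\om)$ and radius $\rho$. It lies strictly between the levels $t$ and $t+2\rho$; in particular it does not contain $o$. The \emph{shadow} of an outward ball $B$ is the open set
$$
\Sh(B)=\{x:\ B(x;\rho)\cap B\neq\emptyset\text{ for some }\rho\leq2r_B\}.
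$$

\begin{lemma}\label{l:shadow}
Suppose that $M$ is expanding and that $B$ is an outward ball with centre $c=(t_c,\om_c)$ and radius $r$. If $(t,\om)$ is in $\Sh(B)$, then $\sigma:=t_c+r-t$ lies in $(0,6r)$, and
$$
d_t\big(\om,\,B^t\cup\{\om_c\}\big)<5\sqrt{r\sigma}.
$$
\end{lemma}

\begin{proof}
Set $x=(t,\om)$, and let $z=(t',\om')$ be a point of $B(x;\rho)\cap B$, where $\rho\leq2r$. Then $t<t'<t+4r$ and $|t'-t_c|<r$, so that $0<t'-t<\sigma<6r$. A minimising geodesic from the centre of $B(x;\rho)$ to $z$ stays above level $t$. By \eqref{f:curve},
$$
d_t(\om,\om')^2<\rho^2-(t+\rho-t')^2\leq2\rho\,(t'-t)\leq4r\sigma.
$$
Now consider a minimising geodesic from $c$ to $z$; it lies in $B$. If it meets level $t$, then the portion after the last meeting has length less than $r-|t-t_c|\leq\sigma$. If it does not, then it stays above level $t$, so $t_c>t$ and its length is less than $r<\sigma$. In both cases \eqref{f:curve} gives $d_t(\om',B^t\cup\{\om_c\})<\sigma<3\sqrt{r\sigma}$. The triangle inequality completes the proof.
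\end{proof}

\begin{theorem}\label{t:manifolds}
Suppose that $M$ is one of the following:
\begin{enumerate}
\item[(i)] a simply connected surface of nonpositive curvature;
\item[(ii)] an expanding manifold with $g_t=f(t)^2g_\Sigma$, where $f$ is positive and nondecreasing, and $(\Sigma,g_\Sigma)$ is complete and has nonnegative Ricci curvature.
\end{enumerate}
Then $M$ has the CP, with a constant that depends only on $n$. In particular, all the identities in Theorem~\ref{t:main}~{\rm(ii)} hold on $M$.
\end{theorem}

\begin{proof}
In case (i), polar co-ordinates about any point $o$ give $g_t=J(t,\om)^2\mathrm d\om^2$, and $J$ increases with $t$ by the Jacobi equation. So $M$ is expanding in both cases. We claim that there is a constant $C$, depending only on $n$, such that
\begin{equation}\label{f:shadow}
\mu\big(\Sh(B)\big)\leq C\,\mu(B)\qquad\text{for every outward ball }B.
\end{equation}

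Grant this for the moment, and let $E$ be as in Lemma~\ref{l:covering}. Let $x\neq o$ be a density point of $E$. As $\rho$ tends to $0$, the ball $B(x;\rho)$ occupies a proportion tending to $2^{-n}$ of $B_{2\rho}(x)$, so the density of $E$ in $B(x;\rho)$ tends to $1$. This density is less than $1/2$ when $\rho=1$, and it is continuous in $\rho$ because metric spheres are null. Hence it equals $1/2$ for some $\rho_x$ in $(0,1)$. The basic covering lemma selects from the balls $B(x;\rho_x)$ a disjoint family $\{B_i\}$ whose shadows contain all the points $x$. By \eqref{f:shadow}, $\mu(E)\leq C\sum_i\mu(B_i)$, and Lemma~\ref{l:covering} gives the CP.

We prove \eqref{f:shadow} in case (i), with the notation of Lemma~\ref{l:shadow}. The complete geodesic through $o$ and $c$ divides the circle at level $t$ into two open arcs. On these arcs $d(c,\cdot)$ has no critical point, for at such a point the geodesic coming from $c$ would be radial. Thus $d(c,\cdot)$ increases along each arc from $|t-t_c|$ to $t+t_c$. It follows that $B^t\cup\{\om_c\}$ is connected. By Lemma~\ref{l:shadow}, the $g_t$-length of $\Sh(B)^t$ exceeds that of $B^t$ by at most $10\sqrt{r\sigma}$. Therefore
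$$
\mu\big(\Sh(B)\big)\leq\mu(B)+\int_0^{6r}10\sqrt{r\sigma}\wrt\sigma\leq\mu(B)+100\,r^2.
$$
Since the curvature is nonpositive, $\mu(B)\geq\pi r^2$, and \eqref{f:shadow} follows.

In case (ii), denote by $S(t)$ the $g_t$-volume of $B^t$, and by $v(t,u)$ the $g_t$-volume of the $d_t$-ball with centre $\om_c$ and radius $u$. If $V(u)$ is the volume of the corresponding ball for $g_\Sigma$, then $v(t,u)=f(t)^{n-1}V(u/f(t))$. By the Bishop--Gromov theorem, $V(u)/u^{n-1}$ is nonincreasing. Hence $v$ is nondecreasing in both variables, and $v(t,\kappa u)\leq\kappa^{n-1}v(t,u)$ for $\kappa\geq1$.

Let $R(t)$ be the supremum of $d_t(\om_c,\cdot)$ on $B^t\cup\{\om_c\}$. Then $B^t$ contains the open $d_t$-ball with centre $\om_c$ and radius $R(t)$. Indeed, given a curve in $B$ from $c$ to $(t,\om)$ and a point $\tilde\om$ closer to $\om_c$ than $\om$ is, we may replace the $\Sigma$-component of the curve by a minimising geodesic from $\om_c$ to $\tilde\om$, run at a proportionally lower speed. This does not increase the length. So $v(t,R(t))\leq S(t)$, and by Lemma~\ref{l:shadow} the $g_t$-volume of $\Sh(B)^t$ is at most
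\begin{equation}\label{f:slice}
v\big(t,R(t)+5\sqrt{r\sigma}\big)\leq6^{n-1}\big[S(t)+v(t,\sqrt{r\sigma})\big].
\end{equation}

Suppose that $t_c\leq t<t_c+r$ and $d_t(\om_c,\om)<\sqrt{r\sigma}$. Join $c$ to $(t,\om)$ by moving at constant speed in each factor. Since $f$ is nondecreasing, the square of the length of this curve is less than $(r-\sigma)^2+r\sigma\leq r^2$. Thus $v(t,\sqrt{r\sigma})\leq S(t)$ for these values of $t$. If instead $t_c-5r<t<t_c$, then for every $\tau$ in $(t_c,t_c+r/2)$
$$
v(t,\sqrt{r\sigma})\leq v(\tau,3r)\leq6^{n-1}\,v(\tau,r/2)\leq6^{n-1}S(\tau),
$$
by the case just treated. Averaging in $\tau$ gives $v(t,\sqrt{r\sigma})\leq2\cdot6^{n-1}\mu(B)/r$. Now \eqref{f:shadow} follows on integrating \eqref{f:slice} with respect to $t$.
\end{proof}

Theorem~\ref{t:manifolds} does go beyond the LDP. Consider a rotationally symmetric Cartan--Hadamard surface whose curvature is $-k^2$ on the annulus $10k<t<10k+5$, for each positive integer $k$. It contains unit balls $B_1(x)$ with $\mu(B_2(x))/\mu(B_1(x))=(\cosh2k-1)/(\cosh k-1)$, and these ratios are unbounded.

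\subsection{Trees with arbitrary measures}

By a \emph{metric tree} we mean a geodesic space in which any two points are joined by a unique arc. It is \emph{geodesically complete} if every segment is contained in an isometric copy of $\BR$. No bound on the branching is imposed.

\begin{theorem}\label{t:trees}
Suppose that $M$ is a separable, geodesically complete metric tree, and that $\mu$ is finite on balls and has no point masses. Then $M$ has the CP with constant $18$.
\end{theorem}

\begin{proof}
Fix a point $o$, and choose geodesic rays $R_1,R_2,\dots$ from $o$ through the points of a countable dense set. They cover $M$: if $[o,x]$ is prolonged beyond $x$ to $y$, then $x$ lies on $[o,y']$ for all $y'$ near $y$. A sphere meets each ray in at most two points, so spheres are null.

Identify $R_k$ with $[0,\infty)$, and let $\pi_k$ be the nearest point projection onto $R_k$. It maps $M\setminus R_k$ into a countable set, for it is constant on each $R_j\setminus R_k$. The sets $L_k=R_k\setminus(\{o\}\cup R_1\cup\dots\cup R_{k-1})$ partition $M\setminus\{o\}$. For $x$ in $L_k$, let $B(x;\rho)$ be the ball of radius $\rho$ centred at the point $x+\rho$ of $R_k$. Then
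\begin{equation}\label{f:tent}
(x,x+2\rho)\subset B(x;\rho)\subset\pi_k^{-1}\big((x,x+2\rho)\big).
\end{equation}

Let $E$ be as in Lemma~\ref{l:covering}. Denote by $\mu_k$ the restriction of $\mu$ to $E\cap R_k$, and by $\nu_k$ the image under $\pi_k$ of the restriction of $\mu$ to $\{z\notin E:d(z,R_k)<1\}$. These are mutually singular Radon measures on $[0,\infty)$, and $\mu_k$ has no point masses. By the one-sided differentiation theorem on the line,
$$
\lim_{\rho\to0}\frac{\nu_k((x,x+2\rho))}{\mu_k((x,x+2\rho))}=0\qquad\text{for $\mu_k$-almost every }x,
$$
the denominators being positive. For such $x$ in $L_k$, \eqref{f:tent} shows that the density of $E$ in $B(x;\rho)$ tends to $1$. By continuity it equals $1/2$ for some $\rho_x$ in $(0,1)$. After discarding a null set we may assume that $\rho_x$ is defined for all $x$ in $E$.

We select balls in stages $k=1,2,\dots$ Let $D_k$ be the part of $E\cap L_k$ not covered by the balls of the earlier stages. The union of the intervals $(x,x+2\rho_x)$, $x\in D_k$, is an open set. It contains all of $D_k$ except possibly for left endpoints of its components, which are countably many. By inner regularity and compactness, finitely many of these intervals cover at least half of $D_k$ in measure. After removing redundant intervals, we may assume that no point lies in more than two of them. Select the corresponding balls $B(x;\rho_x)$. By \eqref{f:tent}, no point of $M$ lies in more than two balls of stage $k$.

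Balls of different stages are disjoint. Indeed, suppose that $z$ belongs to a ball $B(x;\rho_x)$ of stage $k$ and to a ball $B$ of stage $j<k$, with centre $c$. Since $c$ is on $R_j$ and $x$ is not, $\pi_k(c)<x<\pi_k(z)$. Hence $x$ lies on $[c,z]$, and so in $B$. This is impossible, because $x$ is in $D_k$.

The selected balls cover at least half of each set $E\cap L_k$. Thus Lemma~\ref{l:covering} applies with $A=2$.
\end{proof}

\begin{remark}\label{r:maximal}
On such a tree the local centred Hardy--Littlewood maximal operator may be unbounded on $L^p$ for every finite $p$. For each $k\geq4$ attach $k$ half-lines to the point $10k$ of the real line, and let $\mu$ be the length measure. The ball $B_{1/k}(10k)$ has measure between $1$ and $3/2$. If $x$ is at distance $\rho\in(1/4,1/2)$ from $10k$, then $B_{\rho+1/k}(x)$ contains this ball and has measure less than $3$. So the maximal function of its indicator exceeds $1/3$ on a set of measure at least $k/4$.
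\end{remark}

\subsection{A manifold on which interpolation fails}

Our last result shows that the monotonicity of $f$ cannot be omitted from Theorem~\ref{t:manifolds}~(ii).

\begin{theorem}\label{t:counter}
For each $n\geq2$ there is a smooth complete metric $\mathrm dt^2+f(t)^2g_{\BS^{n-1}}$ on $\BR^n$, of infinite volume, for which the CP fails. On this manifold $M$ both identities in \eqref{f:MV} are false for every $\te$, whichever exponents are used to define $\frh^1(M)$ and $\bmo(M)$. Moreover, there is a linear operator that is bounded on $L^2(M)$ and from each $\frh^{1,q}(M)$ to $L^1(M)$, but is unbounded on $L^p(M)$ for all $p$ in $(1,2)$.
\end{theorem}

\begin{proof}
The last two assertions follow from the first, by Theorem~\ref{t:main} and by Theorem~\ref{t:operator} with $\Omega=M$. Any smooth positive $f$ on $(0,\infty)$ with $f(t)=t$ near $0$ defines a complete metric. For each positive integer $K$ we prescribe $f$ on a subinterval of $[2K-1/2,2K+1/2]$, so as to produce a $K$-chain with no $K$-crossed consecutive pair. Elsewhere $f$ is arbitrary.

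Fix $K$, and write $y=t-2K$, $a=1/4$ and $m_j=(20K)^j$ for $1\leq j\leq K$. Let $f$ be constant for $|y|\leq a$, and so large that the cylinder $E_0=\{|y|\leq a\}$ has measure at least $2(m_1+\dots+m_K)$. Choose $\eta$ in $(0,1/4)$ so small that
\begin{equation}\label{f:collar}
\mu\big(\{a-\eta<|y|\leq a\}\big)\leq2.
\end{equation}
Set $h=\eta/(4K+4)$, $b_j=a+4jh$ for $0\leq j\leq K+1$, and $m_{K+1}=6K\mu(E_0)$.

For $1\leq j\leq K+1$, define $f$ on each of the two intervals $\pm(b_{j-1},b_j)$ so that
\begin{enumerate}
\item[(a)] the corresponding annulus has measure $m_j$;
\item[(b)] $f\leq h/\pi$ at the midpoint of the interval;
\item[(c)] the levels at distance less than $h$ from the midpoint have total measure at least $m_j/2$.
\end{enumerate}
These conditions concern only values of $f$ at single points and integrals of $f^{n-1}$, so they can be met with $f$ smooth and positive. The sets $E_j=\{|y|\leq b_j\}$, $0\leq j\leq K$, form a $K$-chain. Since $\mu(E_0)\geq40K$ for every $K$, the volume of $M$ is infinite.

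Let $B$ be a ball of radius $r\leq1$ with centre $c$ at level $y_0$. The levels of its points lie in $J=(y_0-r,y_0+r)$. We observe that
\begin{equation}\label{f:swallow}
\text{if $J$ contains one of the intervals $\pm(b_{j-1},b_j)$, then $\mu(B)\geq m_j/2$.}
\end{equation}
Indeed, the middle level of that interval is reached radially from $c$ with length at most $r-2h$. By (b), that level has diameter at most $h$. So $B$ contains the whole region described in (c).

Assume now that $B$ $K$-crosses $(E_{j-1},E_j)$, where $1\leq j\leq K$. Then $\mu(B)\leq K\mu(E_K)<m_{K+1}/2$, and $J$ meets $[-b_{j-1},b_{j-1}]$. By \eqref{f:swallow}, $J$ must be contained in $(-b_{K+1},b_{K+1})=(-a-\eta,a+\eta)$. In particular $r<1/2$. Hence $B$ meets $M\setminus E_j$ as well as $E_{j-1}$, and \eqref{f:swallow} gives $\mu(B)\geq m_j/2$.

We claim that $\mu(B\cap E_0)\leq3$. Let $z$ be a point of $B\cap E_0$ at level $y$, and join $c$ to $z$ by a minimising geodesic. If the geodesic stays in $E_0$, then $z$ lies in the ball with centre $c$ and radius $1/2$ of an infinite round cylinder. By Bishop's inequality the volume of that ball is at most that of a Euclidean ball of radius $1/2$, hence at most $1$. Otherwise the geodesic reaches a level $y_1$ with $|y_1|>a$, say $y_1>a$. Then $(y_1-y_0)+(y_1-y)<r$, so that
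$$
y>2y_1-(y_0+r)>2a-(a+\eta)=a-\eta.
$$
The case $y_1<-a$ is symmetric, and the claim follows from \eqref{f:collar}.

Consequently,
$$
\mu(B\cap E_{j-1})\leq3+2\sum_{1\leq i<j}m_i\leq7\,(20K)^{j-1}<\frac{m_j}{2K}\leq\frac{\mu(B)}K.
$$
This contradicts the assumption that $B$ $K$-crosses $(E_{j-1},E_j)$. Since $K$ is arbitrary, $M$ does not have the CP.
\end{proof}

\begin{thebibliography}{MMNO}

\bibitem[BDS]{BDS} C.~Bennett, R.A.~DeVore and R.~Sharpley, Weak-$L^\infty$ and $BMO$, \emph{Ann. of Math.} \textbf{113} (1981), 601--611.

\bibitem[BL]{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem[CMM]{CMM} A.~Carbonaro, G.~Mauceri and S.~Meda, $H^1$ and $BMO$ for certain locally doubling metric measure spaces, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{8} (2009), 543--582.

\bibitem[CW]{CW} R.R.~Coifman and G.~Weiss, Extensions of Hardy spaces and their use in analysis, \emph{Bull. Amer. Math. Soc.} \textbf{83} (1977), 569--645.

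\bibitem[CMP]{CMP} J.M.~Conde-Alonso, T.~Mei and J.~Parcet, Large BMO spaces vs interpolation, \emph{Anal. PDE} \textbf{8} (2015), 713--746.

\bibitem[CSS]{CSS} M.~Cwikel, Y.~Sagher and P.~Shvartsman, A new look at the John--Nirenberg and John--Str\"omberg theorems for BMO. Lecture notes, arXiv:1011.0766.

\bibitem[G]{G} D.~Goldberg, A local version of real Hardy spaces, \emph{Duke Math. J.} \textbf{46} (1979), 27--42.

\bibitem[HKST]{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.T.~Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge University Press, 2015.

\bibitem[K]{K} D.~Kosz, BMO spaces for nondoubling metric measure spaces, \emph{Publ. Mat.} \textbf{64} (2020), 103--119.

\bibitem[LSTV]{LSTV} M.~Levi, F.~Santagati, A.~Tabacco and M.~Vallarino, Analysis on trees with nondoubling flow measures, arXiv:2011.01586.

\bibitem[MMNO]{MMNO} J.~Mateu, P.~Mattila, A.~Nicolau and J.~Orobitg, BMO for nondoubling measures, \emph{Duke Math. J.} \textbf{102} (2000), 533--565.

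\bibitem[MV]{MV} S.~Meda and S.~Volpi, Spaces of Goldberg type on certain measured metric spaces, \emph{Ann. Mat. Pura Appl.} \textbf{196} (2017), 947--981. Theorem numbers refer to arXiv:1604.05154.

\bibitem[Str]{Str} R.S.~Strichartz, The Hardy space $H^1$ on manifolds and submanifolds, \emph{Canad. J. Math.} \textbf{24} (1972), 915--925.

\bibitem[T]{T} M.~Taylor, Hardy spaces and bmo on manifolds with bounded geometry, \emph{J. Geom. Anal.} \textbf{19} (2009), 137--190.

\bibitem[To]{To} X.~Tolsa, BMO, $H^1$, and Calder\'on--Zygmund operators for non doubling measures, \emph{Math. Ann.} \textbf{319} (2001), 89--149.

\bibitem[W]{W} T.H.~Wolff, A note on interpolation spaces, in \emph{Harmonic Analysis}, Lecture Notes in Math. \textbf{908}, Springer, 1982, 199--204.

\end{thebibliography}

\end{document}
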